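\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ess}{\mathrm{ess}}

\title[Zero entropy automorphisms and a first-order inequality]
{Zero entropy automorphisms of compact K\"ahler manifolds and a first-order inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh, Lin, Oguiso and Zhang proved that the iterates $g^m$ of a zero entropy automorphism of an $n$-dimensional compact K\"ahler manifold $X$ grow at most like $m^{2(n-1)}$ on $H^{1,1}(X,\C)$, with related bounds on every $H^{p,q}(X,\C)$. We give a short proof of their theorem. It rests on a first-order differential inequality between intersection numbers, which comes from one application of the Cauchy--Schwarz inequality.

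The same inequality bounds the essential nilpotency class of a zero entropy subgroup by $n-\max\{\kappa(X),1\}$. This was conjectured by those authors and contains their bound on the essential derived length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $g$ be a holomorphic automorphism of a compact K\"ahler manifold $X$. By the work of Gromov and Yomdin \cite{Gromov,Yomdin}, its topological entropy is $\log\rho$, where $\rho$ is the largest modulus of an eigenvalue of $g^*$ on $H^\bullet(X,\C)$. When the entropy vanishes, the powers of $g^*$ grow polynomially, and one asks how large the exponent can be. Dinh, Lin, Oguiso and Zhang \cite{DLOZ} bounded it in terms of $\dim X$ by means of their dynamical filtrations.

The purpose of this paper is to obtain their bounds from one elementary inequality. We state the results first and describe the inequality in \S\ref{ss:idea}.

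\subsection{Polynomial growth on cohomology}

The following is \cite[Theorem 1.1]{DLOZ}. The exponent $4$ for threefolds had been found earlier by Lo Bianco \cite{LoBianco}.

\begin{theorem}\label{t:growth}
Let $g$ be a zero entropy automorphism of a compact K\"ahler manifold $X$ of dimension $n\ge1$. For $0\le p,q\le n$, put $p'=\min(p,n-p)$ and $q'=\min(q,n-q)$. Then, as $m\to\infty$,
$$\big\|(g^m)^*|_{H^{p,q}(X,\C)}\big\|=O\big(m^{(p'+q')(n-1)}\big).$$
In particular the growth on $H^{1,1}(X,\C)$ is $O(m^{2(n-1)})$. For each $n$, the exponent $2(n-1)$ is attained.
\end{theorem}

Hu and Jiang \cite{HJ1} proved the bound $2(n-1)$ for divisor classes on projective varieties in any characteristic, without filtrations. Later, by another method, they improved the exponent on $H^{p,q}$ to the sharp value $p(n-p)+q(n-q)$ \cite{HJ2}, and Hu \cite{Hu} extended their degree bounds to meromorphic maps. We prove Theorem~\ref{t:growth} as stated and do not recover these refinements.

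\subsection{Derived lengths and nilpotency classes}

For a group $H$, put $\Gamma_0H=H$ and $\Gamma_{j+1}H=[\Gamma_jH,H]$. The nilpotency class $c(H)$ is the least $j$ with $\Gamma_jH=\{1\}$. The derived length $\ell(H)$ is at most $c(H)$.

Let $G\subset\Aut(X)$ be a \emph{zero entropy subgroup}, that is, a subgroup with no element of positive entropy. In \cite{DLOZ}, its \emph{essential derived length} $\ell_\ess(G,X)$ and \emph{essential nilpotency class} $c_\ess(G,X)$ are defined to be those of $G'/(G'\cap\Aut^0(X))$. Here $G'$ is a finite-index subgroup, chosen so that this quotient acts faithfully and unipotently on $H^{1,1}(X,\R)$.

\begin{theorem}\label{t:group}
Let $G$ be a zero entropy group of automorphisms of a compact K\"ahler manifold $X$ of dimension $n\ge1$ and Kodaira dimension $\kappa(X)$. Then $G$ has a finite-index subgroup acting unipotently on $H^{1,1}(X,\R)$, and the image in $\GL(H^{1,1}(X,\R))$ of any such subgroup has nilpotency class at most $n-\max\{\kappa(X),1\}$. In particular,
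$$\ell_\ess(G,X)\le c_\ess(G,X)\le n-\max\{\kappa(X),1\}\le n-1.$$
\end{theorem}

The inequality $\ell_\ess(G,X)\le n-1$ is \cite[Theorem 1.2]{DLOZ}. The bound on $c_\ess(G,X)$ is \cite[Conjecture 1.4]{DLOZ}. It serves as a hypothesis in \cite{DLOZ2}, and we know of no earlier proof.

\subsection{A first-order inequality}\label{ss:idea}

Suppose that $g^*=e^N$ with $N$ nilpotent. Let $\omega$ be a K\"ahler class and put $\omega_t=e^{tN}\omega$. Starting from $L_0=1$, let $L_{i+1}$ be the leading coefficient of the polynomial $t\mapsto L_i\,\omega_t$. We show that the real polynomials $f_i(t)=L_i\,\omega_t\,\omega^{n-i-1}$ satisfy
\begin{equation}\label{e:intro}
f_i'(m)^2\le C\,f_i(m)\,f_{i+1}(m)\qquad(m\in\Z,\ 0\le i\le n-2).
\end{equation}
Hence $\deg f_i\le\deg f_{i+1}+2$. Since $f_{n-1}$ is constant, $\deg f_0\le2(n-1)$, and Theorem~\ref{t:growth} follows by a standard comparison of norms.

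Like the earlier proofs, this one uses the mixed Hodge index theorem. The difference lies in what has to be done afterwards. The proof in \cite{DLOZ} analyses the equality case of that theorem, builds two interlaced filtrations, and locates each class $(g^*-\Id)^j\omega$ in them. The proof in \cite{HJ1} also uses the equality case, within a simultaneous induction on six assertions. The proofs in \cite{HJ2,Hu} start from a four-point Ptolemy inequality, applied uniformly to quadratic forms that vary along the orbit. They derive a second-order estimate linking the degrees in three consecutive codimensions, and conclude by a discrete maximum principle. None of these steps is needed here: \eqref{e:intro} comes from the Cauchy--Schwarz inequality for one fixed quadratic form.

Several ingredients are borrowed. The $L_i$ come from a quasi-nef sequence in the sense of Zhang \cite{Zhang}. Such sequences underlie \cite{DLOZ}, and \cite[Theorem 3.2]{HJ1} already constructs one explicitly from an orbit. Making a class primitive and then applying Cauchy--Schwarz is the usual way to treat the equality case; see \cite{DS} and \cite[Lemma 3.5]{DLOZ}. The logarithm $N$ and its Leibniz rule are used in \cite{HJ2}, where growth exponents are also read off from a differential inequality. Our contribution is \eqref{e:intro}, which comes from taking $N\omega$ as the second vector in the Cauchy--Schwarz inequality, together with its application to groups.

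Section~\ref{s:prelim} collects standard facts. Theorem~\ref{t:growth} is proved in \S\S\ref{ss:ineq}--\ref{ss:growth}, and its optimality in \S\ref{s:examples}. The rest of \S\ref{s:main} is needed only for Theorem~\ref{t:group}.

\subsection*{Terminology and notation}

Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$, with a K\"ahler form $\theta$ of class $\omega$. Cup products are written as products, and $H^{n,n}(X,\R)$ is identified with $\R$ by integration. A class is \emph{nef} if it is a limit of K\"ahler classes. We fix a norm on $H^\bullet(X,\C)$. The letter $C$ denotes constants that may change from line to line.

\section{Positive classes and unipotent automorphisms}\label{s:prelim}

\subsection{Limits of products of K\"ahler classes}

Let $\cP^i\subset H^{i,i}(X,\R)$ be the closure of the set of products of $i$ K\"ahler classes, with $\cP^0=\{1\}$. For $L\in\cP^i$ and $i\le n-2$, put
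$$Q_L(x,y)=L\,x\,y\,\omega^{n-i-2}\qquad\big(x,y\in H^{1,1}(X,\R)\big).$$
We use the \emph{mixed Hodge index theorem} \cite{Gromov1}, \cite[Theorem A]{DN} in this form: if $c_1,\dots,c_{n-2}$ are K\"ahler classes and $x\in H^{1,1}(X,\R)$ satisfies $c_1\cdots c_{n-2}\,\omega\,x=0$, then $c_1\cdots c_{n-2}\,x^2\le0$.

\begin{lemma}\label{l:pos}
Let $L\in\cP^i\setminus\{0\}$.
\begin{enumerate}
\item We have $\|L\|\le C\,L\,\omega^{n-i}$ with $C>0$ independent of $L$. In particular, $L\,\omega^{n-i}>0$.
\item If $i\le n-2$, then $Q_L$ is negative semi-definite on $\omega^\perp=\{x: Q_L(x,\omega)=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\psi$ is a closed real $(n-i,n-i)$-form, then $C\theta^{n-i}\pm\psi$ are positive forms for large $C$. So $|L\,[\psi]|\le C\,L\,\omega^{n-i}$ for products $L$ of K\"ahler classes, and hence for their limits. Conclude by Poincar\'e duality.

(2) If $L$ is a product of K\"ahler classes, the mixed Hodge index theorem, applied to the projection of $x$ to $\omega^\perp$, gives $Q_L(x,x)Q_L(\omega,\omega)\le Q_L(x,\omega)^2$ for every $x$. This inequality passes to limits, and $Q_L(\omega,\omega)>0$ by (1).
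\end{proof}

\subsection{Degrees and norms}

For $h\in\Aut(X)$, put $\delta_p(h)=(h^*\omega)^p\,\omega^{n-p}$. The next comparison is due to Dinh \cite[proof of Proposition 5.8]{Dinh}.

\begin{lemma}\label{l:norm}
We have $\|h^*|_{H^{p,q}(X,\C)}\|\le C\sqrt{\delta_p(h)\delta_q(h)}$ with $C$ independent of $h$.
\end{lemma}

\begin{proof}
Let $s_p(z)$ be the product of the $p$ largest singular values of the complex differential of $h$ at $z$, with respect to $\theta$. Unitary frames at $z$ and $h(z)$ that diagonalize the differential show that
$$s_p^2\,\theta^n\le\binom np\,h^*\theta^p\wedge\theta^{n-p}
\qquad\text{and}\qquad |h^*\varphi|\le s_ps_q\sup|\varphi|$$
for every $(p,q)$-form $\varphi$. For fixed closed forms $\varphi$ and $\psi$ of types $(p,q)$ and $(n-p,n-q)$, we get
$$\Big|\int_Xh^*\varphi\wedge\psi\Big|\le C\int_Xs_ps_q\,\theta^n\le C\sqrt{\delta_p(h)\delta_q(h)}.$$
Conclude by Poincar\'e duality.
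\end{proof}

\subsection{Unipotent automorphisms}\label{ss:unip}

We call $g\in\Aut(X)$ \emph{unipotent} if $g^*$ is unipotent on $H^{1,1}(X,\R)$. The following reduction is well known. We prove it by the classical congruence argument of Minkowski and Serre.

\begin{lemma}\label{l:unip}
Every zero entropy subgroup $G\subset\Aut(X)$ has a finite-index subgroup consisting of unipotent automorphisms.
\end{lemma}

\begin{proof}
Let $\Lambda=H^2(X,\Z)/\text{torsion}$, and take the subgroup of those $g\in G$ that act trivially on $\Lambda/3\Lambda$. For such $g$, the operator $B=(g^*-\Id)/3$ preserves $\Lambda$, and its eigenvalues have modulus at most $2/3$ by the Gromov--Yomdin theorem. The integer matrices $B^j$ therefore tend to $0$, so $B$ is nilpotent.
\end{proof}

Let $A\subset H^\bullet(X,\R)$ be the subalgebra generated by $1$ and $H^{1,1}(X,\R)$. It contains every $\cP^i$. If $g$ is unipotent, then $g^*$ is unipotent on $A$, so $g^*|_A=e^{N_g}$ with $N_g=\log(g^*|_A)$ nilpotent. A class of $A$ is fixed by $g^*$ exactly when $N_g$ kills it. In particular, $N_g$ vanishes on $H^{n,n}(X,\R)$. For $x,y\in A$, the identity $e^{tN_g}(xy)=(e^{tN_g}x)(e^{tN_g}y)$ is polynomial in $t$ and holds on $\Z$, hence on $\R$. Differentiating at $t=0$ shows that $N_g$ is a derivation of $A$.

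\section{The first-order inequality and consequences}\label{s:main}

\subsection{The inequality}\label{ss:ineq}

For $L\in\cP^i$, let $\Nef(L)$ be the closure of $\{L\alpha:\alpha\text{ K\"ahler}\}$, as in \cite{DLOZ}. It lies in $\cP^{i+1}$ and in the vector space $L\cdot H^{1,1}(X,\R)$. When $i\le n-2$,
\begin{equation}\label{e:MM}
LM\in\Nef(L)\quad\Longrightarrow\quad Q_L(M,M)\ge0.
\end{equation}
Indeed, if $L\alpha_j\to LM$ with $\alpha_j$ K\"ahler, then $Q_L(M,M)=\lim_j\lim_lQ_L(\alpha_j,\alpha_l)$.

\begin{proposition}\label{p:key}
Let $g$ be unipotent and $N=N_g$. Let $L\in\cP^i$ with $i\le n-2$, and let $L'\in\Nef(L)\setminus\{0\}$. If $g^*$ fixes $L$ and $L'$, there is a constant $C$ such that every K\"ahler class $\alpha$ satisfies
$$\big(L\,(N\alpha)\,\omega^{n-i-1}\big)^2\le C\,\big(L\,\alpha\,\omega^{n-i-1}\big)\big(L'\alpha\,\omega^{n-i-2}\big).$$
\end{proposition}

\begin{proof}
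Write $Q=Q_L$, $d=n-i-1$ and $L'=LM$. By Lemma~\ref{l:pos}(1), we may rescale $L'$ so that $Q(M,\omega)=1$. The derivation $N$ kills $L$, $LM$ and $H^{n,n}(X,\R)$. Hence $L\,(NM)=0$ and
\begin{equation}\label{e:leibniz}
Q(Nx,\omega)+d\,Q(x,N\omega)=N(L\,x\,\omega^d)=0\qquad\big(x\in H^{1,1}(X,\R)\big).
\end{equation}
Taking $x=\omega$ shows that $N\omega\in\omega^\perp$.

Now put $\lambda=Q(\alpha,\omega)$ and $x=\alpha-\lambda M$, so that $x\in\omega^\perp$ too. By \eqref{e:leibniz} and the Cauchy--Schwarz inequality for the positive semi-definite form $-Q$ on $\omega^\perp$,
$$Q(N\alpha,\omega)^2=Q(Nx,\omega)^2=d^2\,Q(x,N\omega)^2\le-C\,Q(x,x),$$
where $C=-d^2Q(N\omega,N\omega)\ge0$ does not depend on $\alpha$. Finally, by \eqref{e:MM},
\[-Q(x,x)=2\lambda\,Q(\alpha,M)-Q(\alpha,\alpha)-\lambda^2Q(M,M)\le2\,Q(\alpha,\omega)\,Q(\alpha,M).\qedhere\]
\end{proof}

\subsection{Polynomial growth: proof of Theorem~\ref{t:growth}}\label{ss:growth}

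\begin{proof}[Proof of the upper bounds]
It is enough to treat a positive power of $g$, so by Lemma~\ref{l:unip} we may assume that $g$ is unipotent. Put $N=N_g$ and $\omega_t=e^{tN}\omega$. This is a polynomial in $t$, and $\omega_m=(g^m)^*\omega$ is K\"ahler for $m\in\Z$.

We define classes $L_i\in\cP^i\setminus\{0\}$ with $NL_i=0$ for $0\le i\le n-1$, starting from $L_0=1$. Given $L_i$, the polynomial $L_i\,\omega_t$ is non-zero by Lemma~\ref{l:pos}(1). Let $k$ be its degree and $L_{i+1}$ its leading coefficient. Then
$$L_{i+1}=\frac{L_i\,(N^k\omega)}{k!}=\lim_{m\to+\infty}\frac{L_i\,\omega_m}{m^k}\in\Nef(L_i)\setminus\{0\},
\qquad NL_{i+1}=\frac{L_i\,(N^{k+1}\omega)}{k!}=0.$$

Consider the non-zero real polynomials $f_i(t)=L_i\,\omega_t\,\omega^{n-i-1}$. The derivative of $\omega_t$ is $N\omega_t$, so Proposition~\ref{p:key} with $\alpha=\omega_m$ reads
$$f_i'(m)^2\le C\,f_i(m)\,f_{i+1}(m)\qquad(m\in\Z,\ 0\le i\le n-2).$$
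Letting $m\to\infty$ gives $2(\deg f_i-1)\le\deg f_i+\deg f_{i+1}$, that is, $\deg f_i\le\deg f_{i+1}+2$. The last polynomial is constant, since $f_{n-1}'(t)=N(L_{n-1}\,\omega_t)=0$. Thus $\deg f_0\le2(n-1)$, and Lemma~\ref{l:pos}(1) yields
$$\|\omega_m\|\le C f_0(m)=O\big(|m|^{2(n-1)}\big)\qquad(m\to\pm\infty).$$
Since $\delta_p(g^m)=\omega_m^p\,\omega^{n-p}=\omega^p\,\omega_{-m}^{n-p}$, we get $\delta_p(g^m)=O(m^{2p'(n-1)})$. Lemma~\ref{l:norm} now gives the bound on $H^{p,q}(X,\C)$.
\end{proof}

\subsection{Groups of unipotent automorphisms}

We now repeat the argument with several variables. Let $G\subset\Aut(X)$ be a subgroup consisting of unipotent automorphisms. A \emph{word of length $k$} is an expression $w=N_{g_1}\cdots N_{g_k}$ with $g_j\in G$, acting on $H^{1,1}(X,\R)$. The empty word acts as the identity.

\begin{proposition}\label{p:words}
Every word of length greater than $2(n-1)$ acts as zero. If $G$ fixes a nef class $D$ with $D^\nu\ne0$ for some $\nu\ge1$, then every word of length greater than $2(n-\nu)$ acts as zero.
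\end{proposition}

\begin{proof}
Let $V_j$ be the span of the classes $w\omega$ with $w$ of length $j$. By Kolchin's theorem \cite[\S17.5]{Hum}, a group of unipotent matrices is simultaneously triangularizable, so $V_j=0$ for large $j$. For a class $L\in\cP^i\setminus\{0\}$ fixed by $G$, with $i\le n-1$, let
$$k(L)=\max\{j: L\cdot V_j\ne0\}.$$
The K\"ahler class $\omega$ is arbitrary, and K\"ahler classes span $H^{1,1}(X,\R)$. So it suffices to bound $k(1)$ by $2(n-1)$ and by $2(n-\nu)$, respectively.

To a word $w=N_{g_1}\cdots N_{g_k}$ we attach the polynomial
$$\omega^w(t)=e^{t_1N_{g_1}}\cdots e^{t_kN_{g_k}}\omega\qquad(t\in\R^k).$$
Its values on $\Z^k$ are K\"ahler classes. Its coefficients of total degree $j$ lie in $V_j$, and the coefficient of $t_1\cdots t_k$ is $w\omega$. Fix $L$ as above with $i\le n-2$, and put $k=k(L)$.

\smallskip
\emph{Step 1. There is $M\in V_k$ such that $L'=LM$ lies in $\Nef(L)\setminus\{0\}$ and is fixed by $G$.}

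Choose $w$ of length $k$ with $L\,(w\omega)\ne0$. Then $L\,\omega^w(t)$ has total degree $k$. Choose $a\in\Z^k$ at which its homogeneous part of degree $k$ does not vanish, and let
$$L'=\lim_{m\to+\infty}m^{-k}L\,\omega^w(ma).$$
This class lies in $\Nef(L)\setminus\{0\}$ and in $L\cdot V_k$. For $g\in G$, we have $N_gL'\in L\cdot V_{k+1}=0$.

\smallskip
\emph{Step 2. We have $k(L)\le k(L')+2$.}

Assume $k\ge1$. Since $LM\omega^{n-i-1}>0$, some word $w=N_{g_1}\cdots N_{g_k}$ has $L\,(w\omega)\,\omega^{n-i-1}\ne0$. For this word, put
$$f(t)=L\,\omega^w(t)\,\omega^{n-i-1},\qquad h(t)=L'\,\omega^w(t)\,\omega^{n-i-2}.$$
Then $\deg f\le k$ and $\deg h\le k(L')$, while $\partial f/\partial t_1$ contains the monomial $t_2\cdots t_k$ and so has degree $k-1$. Proposition~\ref{p:key}, applied to $g_1$ and $\alpha=\omega^w(t)$, gives $(\partial f/\partial t_1)^2\le Cfh$ on $\Z^k$. Restricting to the multiples of a general integer vector, we get $2(k-1)\le k+k(L')$, as claimed.

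A non-zero $G$-fixed class $S\in\cP^{n-1}$ has $k(S)=0$, because $S\,(N_gx)=N_g(Sx)=0$ for all $x\in H^{1,1}(X,\R)$. Descending induction on $i$ now gives
\begin{equation}\label{e:kL}
k(L)\le2(n-1-i)\qquad(0\le i\le n-1).
\end{equation}
The case $L=1$ is the first assertion.

\smallskip
\emph{Step 3. If $LD^2\ne0$, then $k(L)\le k(LD)$.}

Lemma~\ref{l:pos}(1) gives $Q_L(D,D)>0$ and $Q_L(M,\omega)>0$. Choose $\lambda$ with $D-\lambda M\in\omega^\perp$. By Lemma~\ref{l:pos}(2) and \eqref{e:MM},
$$2\lambda\,Q_L(D,M)\ge Q_L(D,D)+\lambda^2Q_L(M,M)>0.$$
Hence $LDM\ne0$, which proves the claim since $M\in V_k$.

Applying Step 3 to $L=D^j$ for $0\le j\le\nu-2$, and then \eqref{e:kL}, we obtain $k(1)\le k(D^{\nu-1})\le2(n-\nu)$.
\end{proof}

\subsection{Essential nilpotency class: proof of Theorem~\ref{t:group}}

\begin{proof}
By Lemma~\ref{l:unip}, it remains to bound the nilpotency class of the image $H\subset\GL(H^{1,1}(X,\R))$ of a group $G$ of unipotent automorphisms.

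Suppose that all words of length greater than $2r$ act as zero. We claim that $c(H)\le r$. Let $I$ be the algebra of operators on $H^{1,1}(X,\R)$ spanned by the non-empty words. Then $I^{2r+1}=0$ and $H\subset\Id+I$. The identity $aba^{-1}b^{-1}-\Id=(ab-ba)a^{-1}b^{-1}$ gives $\Gamma_jH\subset\Id+I^{j+1}$ by induction. So every $z\in\Gamma_rH$ satisfies $(z-\Id)^2=0$. If $\alpha$ is K\"ahler, then so is $z^m\alpha=\alpha+m(z-\Id)\alpha$ for all $m\in\Z$. Thus both classes $\pm(z-\Id)\alpha$ are nef, and they vanish by Lemma~\ref{l:pos}(1). Hence $z=\Id$, proving the claim.

By Proposition~\ref{p:words} we can take $r=n-1$. This already proves $\ell(H)\le c(H)\le n-1$.

Assume now that $\kappa=\kappa(X)\ge1$. We show that $r=n-\kappa$ also works. Choose a complete pluricanonical system whose associated map $\phi\colon X\dashrightarrow\mathbb P^s$ has image of dimension $\kappa$. Its base ideal is $G$-invariant, and $\phi$ is equivariant for a linear action of $G$ on $\mathbb P^s$. We use canonical principalization \cite{BM,Wlo}: a non-zero coherent ideal sheaf on a compact complex manifold becomes invertible after a finite sequence of blow-ups with smooth centres, to which every automorphism preserving the ideal lifts. This gives a $G$-equivariant modification $\pi\colon Y\to X$ with $Y$ compact K\"ahler and $\phi\circ\pi$ holomorphic. The pullback $D$ to $Y$ of the hyperplane class is nef, is fixed by $G$, and satisfies $D^\kappa\ne0$.

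The space $H^{1,1}(Y,\R)$ is spanned by $\pi^*H^{1,1}(X,\R)$ and the classes of the prime exceptional divisors, which $G$ permutes. So a finite-index subgroup $G_1\subset G$ acts unipotently on it. Apply Proposition~\ref{p:words} on $Y$. Since $\pi^*$ is injective and equivariant, all words of length greater than $2(n-\kappa)$ formed from elements of $G_1$ act as zero on $H^{1,1}(X,\R)$. The same holds for $G$, because each $g\in G$ has a power $g^l\in G_1$ with $l\ge1$, and $N_{g^l}=lN_g$ on $H^{1,1}(X,\R)$.
\end{proof}

\section{Explicit examples}\label{s:examples}

We finish the proof of Theorem~\ref{t:growth} with the example of \cite[\S4.1]{DLOZ}. Take $X=E^n$ for an elliptic curve $E$, and
$$g(z_1,\dots,z_n)=(z_1,\,z_2+z_1,\,\dots,\,z_n+z_{n-1}).$$
The ring $H^\bullet(X,\C)$ is the exterior algebra on the classes $dz_j$ and $d\bar z_j$. The action of $g^*$ on it is unipotent, so $g$ has zero entropy. We have
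$$(g^m)^*dz_n=\sum_{j=0}^{n-1}\binom mj\,dz_{n-j}.$$
The coefficient of $dz_1\wedge d\bar z_1$ in $(g^m)^*(dz_n\wedge d\bar z_n)$ is therefore $\binom m{n-1}^2$, a polynomial of degree $2(n-1)$ in $m$. So the exponent $2(n-1)$ is attained. \qed

\medskip
Examples in which $c_\ess(G,X)$ equals the bound of Theorem~\ref{t:group}, for each Kodaira dimension between $0$ and $n-1$, are given in \cite[\S4.2]{DLOZ}.

\end{document}
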